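\documentclass[aps,prl,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nonlinear convective stabilization of moving boundaries in a Laplacian field\\
with a mixed Dirichlet-Neumann condition --- rigorous results}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newcommand \be{\begin{equation}}
\newcommand \ee{\end{equation}}
\newcommand \Lip{{\rm Lip}}
\newcommand \sn[1]{\langle #1\rangle}

\begin{abstract}
Streamer ionization fronts are modeled by Laplacian growth with a mixed
Dirichlet-Neumann, or kinetic undercooling, boundary condition. The stability of the
uniformly translating circles of this model has been studied by linearization and
numerically. We prove that the translating ball is nonlinearly asymptotically stable,
for every value of the regularization parameter and in every dimension $d\ge2$.
The perturbation must be small and smooth in front, but it may have corners at the back.
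It generates a Lipschitz viscosity solution for all times, which converges to a shifted
ball exponentially, both in position and in slope.
\end{abstract}
\maketitle

An interface that advances along the gradient of a harmonic field is unstable when it is
planar. Curved fronts such as viscous fingers \cite{ST} can nevertheless propagate
steadily. The accepted explanation goes back to Zeldovich and coworkers \cite{Zel}: a
disturbance is carried away from the tip before it has grown too much. For bubbles with
surface tension, which smooths the boundary, there are nonlinear stability
theorems \cite{YT,Musk}.

Meulenbroek, Ebert and Sch\"afer \cite{MES} proposed a different regularization for
streamer discharges, a mixed boundary condition with a parameter $\epsilon>0$. It does
not smooth the boundary. They showed that in two dimensions and for $\epsilon=1$,
infinitesimal perturbations of a translating circle relax to a shift; the relaxation rate
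is $1$ \cite{EMS}. Tanveer et al.\ \cite{TSBE} excluded unstable eigenvalues of the circle
for all $\epsilon$. Kao et al.\ \cite{Kao} found numerically that the circle attracts small
finite perturbations. Their asymptotic analysis also shows what obstructs a proof. At the
back, a linear perturbation has a component of height $e^{-t/\epsilon}$ and width $e^{-t}$,
so its curvature grows for $\epsilon>1/2$, and even its slope grows for $\epsilon>1$.
Corners are indeed seen in simulations with this boundary condition \cite{Kao,DM}.
Moreover, noncircular traveling waves of limited smoothness can exist close to the
circle \cite{GP}.

Here we treat the full nonlinear problem and allow for corners. We find that
$(i)$ the translating ball has a spectral gap in every dimension, including the physical
case $d=3$; $(ii)$ small perturbations lead to weak solutions for all times, whose
singularities are confined to a cap at the back; $(iii)$ for every $\epsilon>0$ these
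solutions converge exponentially to a shifted ball; $(iv)$ their slope decays as well,
even for $\epsilon>1$; $(v)$ in the case solved in \cite{MES}, finite perturbations relax
at any rate below the linear one.

The mechanism behind $(iv)$ is that the receding part of the boundary obeys a convex
Hamilton-Jacobi equation. A perturbation of size $\delta$ in the H\"older norm $C^\sigma$
can then sustain only slopes of order $\delta^{1/(2-\sigma)}$. The square of this slope is
much smaller than $\delta$, so the nonlinearity remains a small correction.
Semiconcavity of fronts with H\"older continuous speed is known from \cite{CLM}; we derive
the quantitative form that we need. The smoothing effect of shocks was used against a
singular integral source in \cite{BN}. Our linear analysis combines norms whose
regularity decreases along the flow, as in \cite{FS}, with a sign argument adapted from
\cite{TSBE}. We use standard elliptic estimates \cite{GT}, the calculus of classical
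pseudodifferential operators on Sobolev and H\"older spaces \cite{Tay}, and the basic
theory of first order viscosity solutions \cite{visc}.

The model \cite{MES} describes a bounded neutral body in $\mathbb R^d$ with outer normal
$\hat{\bf n}$ and normal velocity $v_n$:
\be\label{model}
\nabla^2\varphi=0~~\mbox{outside},\qquad
v_n=\hat{\bf n}\cdot\nabla\varphi,\quad
\varphi=\epsilon\,\hat{\bf n}\cdot\nabla\varphi~~\mbox{on the boundary},
\ee
with $\varphi=E_\infty x_1+{\rm const}+O(|x|^{1-d})$ at infinity. The volume is conserved,
and we scale it to that of the unit ball. We scale time such that
$E_\infty=[1+(d-1)\epsilon]/d$. The unit ball then translates with velocity
${\bf e}=(1,0,\dots,0)$, and its potential in the comoving frame is
\be
\varphi_0=x_1\Big(E_\infty+\frac{\epsilon-1}{d\,|x|^{d}}\Big).
\ee

We write a perturbed boundary as $x=x_c(t)+e^{u(\theta,t)}\theta$, where $\theta$ lies on the
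unit sphere $S$ and $x_c$ is the centroid. Thus
\be\label{norm}
\int_S(e^{du}-1)=0,\qquad \int_S\theta\,e^{(d+1)u}=0 .
\ee
For functions on $S$, $\nabla$ is the tangential gradient. We put
$J=(1+|\nabla u|^2)^{1/2}$ and $X=\nabla\theta_1={\bf e}-\theta_1\theta$, and we define $f$
and $\xi$ by $v_n=\varphi/\epsilon=\theta_1+f$ and $\dot x_c={\bf e}+\xi$. Both are
functionals of the shape $u(t)$, with
\be\label{xi}
{\bf e}+\xi=\frac d{|S|}\int_S\theta\,e^{du}J\,(\theta_1+f).
\ee
The equation of motion becomes
\begin{align}
\partial_tu&=e^{-u}\big[(\theta_1+f)J-({\bf e}+\xi)\cdot(\theta-\nabla u)\big]\nonumber\\
&=X\cdot\nabla u+f-\xi\cdot\theta+Q(\theta,u,\nabla u,f,\xi).\label{HJ}
\end{align}
Here $Q(\theta,u,p,f,\xi)$, $p\in\mathbb R^d$, is smooth and vanishes to second order at
$(u,p,f,\xi)=0$. The term $X\cdot\nabla u$ convects from the tip ${\bf e}$ to the rear
point $-{\bf e}$.

We now specify the perturbations. Fix any $0<\kappa<1$ and consider the overlapping caps
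\[
Z=\{\theta_1>-\kappa\},\qquad B=\{\theta_1\le-\kappa/2\}.
\]
In the stereographic coordinate $y=(\theta_2,\dots,\theta_d)/(1+\theta_1)$, the cap $Z$ is a
ball $|y|<R$ with $R>1$, and $X\cdot\nabla=-y\cdot D$, where $D$ denotes coordinate
derivatives. Let $\rho(y)=R-|y|$. For an integer $k\ge4$, $0<\sigma<1$ and
$s\in\{0,\sigma,1\}$ we define
\begin{gather}
\sn u_s=\max_{|\alpha|=k}\ \sup_{y\ne y'\in Z}\ \min\{\rho(y),\rho(y')\}^{k+\sigma-s}\,
\frac{|D^\alpha u(y)-D^\alpha u(y')|}{|y-y'|^\sigma},\nonumber\\
\|u\|_E=\|u\|_\Lip+\sn u_1,\qquad \|f\|_F=\|f\|_{C^\sigma}+\sn f_\sigma .
\end{gather}
The norms $\|u\|_\Lip=\|u\|_\infty+\|\nabla u\|_\infty$ and $\|f\|_{C^\sigma}$ are taken on all of
$S$. Interpolation on balls of radius $\rho/2$ gives, for $1\le j\le k$ and any $\nu>0$,
\be\label{interp}
\rho^{j-s}|D^ju|\le\nu\sn u_s+C_\nu\|u\|_{C^s},
\ee
with $C^1$ read as $\Lip$. The same holds for the scaled H\"older quotients of order below
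$k+\sigma$.

By a {\em solution} on $[0,T]$ we mean a Lipschitz function $u(\theta,t)$ with small
$\|u(t)\|_E$ such that (\ref{norm}) holds, $f$ and $\xi$ are continuous for $t>0$, and
(\ref{HJ}) holds in the viscosity sense. Then (\ref{HJ}) also holds almost everywhere.
Sufficiently smooth classical solutions near the ball are solutions in this sense.
Our result is the following.

\medskip\noindent{\bf Theorem.} {\em Let $d\ge2$, $\epsilon>0$ and $0<\kappa<1$. There is
$\lambda_*\in(0,1/\epsilon]$ such that for $0<\lambda<\lambda_*$,
$0<\sigma<\min\{1,1/\epsilon-\lambda\}$ and all sufficiently large $k$, there are
$\eta_0,\eta_1,C>0$ with these properties.

(a) Every initial shape with (\ref{norm}) and $\|u(0)\|_E\le\eta_1$ generates a solution for
all $t\ge0$ with $\|u(t)\|_E\le\eta_0$.

(b) Every solution on $[0,T]$ with $\|u(t)\|_E\le\eta_0$ obeys
\be\label{main}
\|u(t)\|_{C^\sigma}+|\xi(t)|\le C\,\|u(0)\|_E\;e^{-\lambda t},\qquad
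\|u(t)\|_E\le C\,\|u(0)\|_E^{1/2}\,e^{-\lambda t/2}.
\ee
If $\|u(0)\|_E\le\eta_1$, it extends to all $t\ge0$ with these bounds, and $x_c(t)-t{\bf e}$
converges.

(c) For $d=2$ and $\epsilon=1$, one can take $\lambda_*=1$.}
\medskip

We derive five estimates (A)--(E), combine them to obtain (\ref{main}), and then construct
the solutions. Constants $C$ may depend on $d,\epsilon,\kappa,\lambda,\sigma,k$, but not on
$u$ or $T$.

\medskip
{\em (A) The potential can be linearized in spite of corners. For small $\|u\|_E$,}
\be\label{A}
\|f\|_F+\|Ku\|_F\le C\|u\|_E,\qquad \|f-Ku\|_F\le C\|u\|_E^2,
\ee
{\em where}
\be\label{K}
(1+\epsilon N)Ku=N(\theta_1u)+(d-1)(\epsilon-1)\theta_1u-\epsilon X\cdot\nabla u .
\ee
{\em The operator $N$ multiplies spherical harmonics of degree $l\ge1$ by $l+d-2$ and
annihilates constants. If shapes with small $E$-norm converge uniformly, and their
gradients converge almost everywhere, then $f$ converges uniformly and $\xi$ converges.}

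To see this, map $|x|>1$ onto the exterior of the body by
$x\mapsto x_c+e^{\zeta(|x|)u(x/|x|)}x$. Here $\zeta$ is smooth, equals $1$ near $1$, and
vanishes beyond $3/2$. The Laplacian turns into $\nabla\cdot{\sf A}\nabla$, where $\sf A$ is
analytic in $(u,\nabla u)$ and is the identity for $u=0$. Write the transformed potential as
$\varphi_0+\phi$. The weak form of the problem for the potential is
\begin{gather}
\int_{|x|>1}\nabla\phi\cdot\nabla\psi+\frac1\epsilon\int_S\phi\psi
=\int_{|x|>1}{\bf h}\cdot\nabla\psi+\int_Sh_0\psi,\label{weak}\\
{\bf h}=(1-{\sf A})\nabla(\varphi_0+\phi),\qquad
h_0=\epsilon^{-1}\big(1-e^{(d-1)u}J\big)(\varphi_0+\phi).\nonumber
\end{gather}
Both $\phi$ and the test functions $\psi$ range over functions with square integrable
gradient. The Lax-Milgram lemma gives a unique solution, and $f=\phi|_S/\epsilon$. The choice
$\psi=1$ gives neutrality,
\be\label{flux}
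\int_Se^{(d-1)u}J\,(\theta_1+f)=0 .
\ee

Regard ${\bf h}$ and $h_0$ as given for a moment, and let $p=d/(1-\sigma)$. The $L^p$ estimate
for (\ref{weak}) bounds $\phi$ in $W^{1,p}(1<|x|<2)\subset C^\sigma$ by
$C(\|{\bf h}\|_{L^p}+\|h_0\|_\infty)$. Suppose also that, in the cone over $Z$, the derivatives
and local H\"older quotients of ${\bf h}$ and $h_0$ of order $j\le k-1+\sigma$ are
$O(\rho^{\sigma-1-j})$. Apply the Schauder estimate to $\phi-\phi(x_0)$ on balls and half balls
about $x_0$ of radius comparable to $\rho$. It shows that the derivatives of $\phi$ of order
$1\le j\le k+\sigma$ are $O(\rho^{\sigma-j})$.

These bounds define Banach norms for $({\bf h},h_0)$ and for $\phi$, in which the solution
operator of (\ref{weak}) is bounded. By (\ref{interp}), the derivatives of $(u,\nabla u)$ of
order $j\le k-1+\sigma$ are $O(\|u\|_E\rho^{-j})$. Hence the linear map
$\varphi_0+\phi\mapsto({\bf h},h_0)$ has norm $O(\|u\|_E)$, and it differs by $O(\|u\|_E^2)$ from
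its part of first order in $u$. The Neumann series now gives (\ref{A}) with some linear
operator $K$.

By approximation in $W^{1,p}(S)$, it suffices to identify $K$ for smooth $u$. Let $\varphi'$
be the first order change of the potential at fixed position. It is bounded, harmonic and
carries no flux, so $\partial_r\varphi'=-N\varphi'$ on $S$. On $S$ we also have
$\varphi_0=\epsilon\theta_1$, $\partial_r\varphi_0=\theta_1$ and
$\partial_r^2\varphi_0=(d-1)(\epsilon-1)\theta_1$. The two expressions for $v_n$ therefore give
\[
\epsilon Ku=\varphi'+\theta_1u,\qquad
Ku=-N\varphi'+(d-1)(\epsilon-1)\theta_1u-\epsilon X\cdot\nabla u,
\]
which is (\ref{K}). For a convergent sequence of shapes, the coefficients in (\ref{weak})
converge boundedly almost everywhere. Every weak limit of the potentials thus solves the
limiting problem. Uniqueness and the $C^\sigma$ bound give uniform convergence, which
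completes (A).

Since $N$ is a pseudodifferential operator with the principal symbol of $\sqrt{-\nabla^2}$,
Eq.\ (\ref{K}) implies
\be\label{Ksym}
K=\frac{\theta_1}\epsilon+X\cdot{\cal R}+(\mbox{order}\ {-1}),\qquad
{\cal R}=-\epsilon(1+\epsilon N)^{-1}\nabla .
\ee
The operator $\cal R$ has order zero and an imaginary principal symbol. In particular, $K$ is
bounded on H\"older spaces, and (\ref{xi}) gives
\be\label{xib}
|\xi|\le C\big(\|u\|_{C^{\sigma/2}}+\|u\|_E^2\big).
\ee

The linearized evolution is generated by $L=X\cdot\nabla+K$. Let $P_l$ project onto
harmonics of degree $l$, and let $u_l=P_lu$. The product $\theta_1u_l$ has only the degrees
$l\pm1$. Expanding $\nabla^2(\theta_1u_l)$ gives
$X\cdot\nabla u_l=[(l+d-2)P_{l-1}-lP_{l+1}](\theta_1u_l)$. It follows that $L$ preserves the space
$\cal H$ of harmonics of degree $\le1$, and that for $l\ge2$
\begin{gather}
P_lLu=b_lP_l(\theta_1u_{l+1})-a_{l-1}P_l(\theta_1u_{l-1}),\label{tri}\\
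a_l=\frac{\epsilon(l-1)(l+d-1)}{1+\epsilon(l+d-1)},\qquad
b_l=\frac{2l+d-2+\epsilon[(l+d-2)^2+d-2]}{1+\epsilon(l+d-2)} .\nonumber
\end{gather}

Let $\Lambda=(1-\nabla^2)^{1/2}$ and $\chi_0=1$. For $j\ge1$ choose smooth nondecreasing
functions $\chi_j(\theta_1)$ that vanish on $B$ and equal $1$ for $\theta_1\ge-\kappa/4$, with
$\chi_j=1$ near the support of $\chi_{j+1}$. Let $Y_m$ be the closure of $C^\infty(S)$ in the
norm $\sum_{j=0}^m\|\chi_j\Lambda^ju\|_{L^2}$. We fix $m>2/\epsilon+d+1$, write $Y=Y_m$, and
require $k>m$.

\medskip
{\em (B) The linearized evolution decays. There is $\lambda_*\in(0,1/\epsilon]$ such that
$\|e^{tL}\|\le C_{\lambda'}e^{-\lambda't}$ on $Y/{\cal H}$ for all $\lambda'<\lambda_*$.
For $d=2$ and $\epsilon=1$ this holds with $\lambda_*=1$.}

As a bounded perturbation of a vector field, $L$ generates a group on every $H^s(S)$. For a
smooth solution of $\partial_tu=Lu$, put $v_j=e^{M\theta_1}\chi_j\Lambda^ju$ and $v_{-1}=0$. The
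Hessian of $\theta_1$ is $-\theta_1$ times the metric. Hence
$[\Lambda^j,X\cdot\nabla]\Lambda^{-j}$ has principal symbol $-j\theta_1$, and
$\nabla\cdot X=-(d-1)\theta_1$. With (\ref{Ksym}) and $X\cdot\nabla\chi_j\ge0$ we find, in $L^2$
norms,
\[
\frac12\frac d{dt}\|v_j\|^2\le
\int_S\Big[\Big(\frac1\epsilon+\frac{d-1}2-j\Big)\theta_1-M|X|^2\Big]|v_j|^2
+C\|v_j\|\big(\|v_{j-1}\|+\|u\|_{H^{-1}}\big).
\]
The last term collects operators of order $j-1$ that are smoothing away from the support of
$\chi_j$.

The field $X$ vanishes only at $\pm{\bf e}$, and $-{\bf e}$ lies in the support of $\chi_j$ only
for $j=0$. For large $M$ the square bracket is therefore at most $-1/\epsilon-1/4$ on the
support of $\chi_j$, except when $j<m$ and $\theta_1>1/2$. On that exceptional set,
interpolation bounds the norm of $v_j$ by an arbitrarily small multiple of $\|v_m\|$ plus
$C\|u\|_{H^{-1}}$. For small $\nu$, the sum ${\cal E}=\sum_{j\le m}\nu^j\|v_j\|^2$ thus obeys
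$\dot{\cal E}\le-2{\cal E}/\epsilon+C\|u\|^2_{H^{-1}}$. So $e^{tL}$ is a strongly continuous
semigroup on $Y$, and
\be\label{LY}
\|e^{tL}u\|_Y\le Ce^{-t/\epsilon}\|u\|_Y+C_t\|u\|_{H^{-1}} .
\ee

The embedding $Y\subset H^{-1}$ is compact. By Hennion's theorem \cite{Hen}, (\ref{LY}) then
bounds the essential spectral radius of $e^{tL}$ by $e^{-t/\epsilon}$, on $Y$ and hence on
$Y/{\cal H}$. It follows \cite{EN} that for $\lambda'<1/\epsilon$ the spectrum of $L$ in
${\rm Re}\,\mu\ge-\lambda'$ consists of finitely many eigenvalues $\mu$ of finite multiplicity,
and that the semigroup is $O(e^{-\lambda't})$ if there are none. The same holds in $Y_{m'}$ for
every $m'>m$. The resolvents in the two spaces agree on $Y_{m'}$ by meromorphic continuation,
and so do the spectral projections. These have finite rank, and $Y_{m'}$ is dense in $Y$, so
their ranges coincide. Every such eigenfunction is therefore smooth for
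$\theta_1>-\kappa/4$.

Now suppose $Lu=\mu u$ modulo $\cal H$, with ${\rm Re}\,\mu\ge0$. Put
$I_l={\rm Re}\int_S\theta_1u_l\overline{u_{l+1}}$. Eq.\ (\ref{tri}) gives
\[
b_lI_l=a_{l-1}I_{l-1}+{\rm Re}\,\mu\;\|u_l\|^2,\qquad l\ge2 .
\]
Since $a_1=0$, all $I_l$ with $l\ge2$ are nonnegative. Let $0\le\psi\in C_c^\infty(0,\infty)$ and
$U=\psi(\nu N)u$ with small $\nu$. Then $\int_S\theta_1|U|^2$ is a sum of these $I_l$ with
nonnegative coefficients, and hence
\[
\frac\kappa8\int_S|U|^2\le2\int_{\theta_1\ge-\kappa/8}|U|^2 .
\]
The right side vanishes faster than any power of $\nu$. Indeed, $u$ is smooth near the region
of integration, and for each $j$ the operators $\nu^{-j}\psi(\nu N)$ form a bounded family of
order $j$. Thus $\|u_l\|$ decays faster than any power of $l$.

Next fix a harmonic polynomial in $\theta_2,\dots,\theta_d$, and consider the spherical
harmonics that are its products with polynomials in $\theta_1$. Such sectors span $L^2(S)$.
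In each of them, the Gegenbauer recursion represents $\theta_1$ by a Jacobi matrix with
positive off-diagonal entries $\gamma_l=1/2+O(1/l)$. The coefficients of $u$ obey
$\mu c_l=b_l\gamma_lc_{l+1}-a_{l-1}\gamma_{l-1}c_{l-1}$. As $a_l,b_l=l+O(1)$, we obtain for large $l$
\[
\max\{|c_{l-1}|,|c_l|\}\le(1+C/l)\max\{|c_l|,|c_{l+1}|\}.
\]
A rapidly decaying solution must therefore vanish for large $l$, and then by the recursion
for all $l\ge2$. So $u\in{\cal H}$, which proves $\lambda_*>0$.

For $d=2$, positive and negative Fourier modes decouple in (\ref{tri}). Take either family
$c_l$ and put $g(\omega)=\sum_{l\ge2}(l+1)c_l\,\omega^{l-1}$. For $\epsilon=1$ the recursion becomes
$2\mu g-(1-\omega^2)g'={\rm const}$, which is the factorization of \cite{MES}. Thus
$g'\propto(1+\omega)^{\mu-1}(1-\omega)^{-\mu-1}$. If ${\rm Re}\,\mu>-1$, then $g$ is smooth near
$\omega=1$ on the unit circle, because it arises from $u$ by a pseudodifferential operator.
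This forces $g=0$, which completes (B) and proves (c).

We return to the nonlinear problem and abbreviate
\be
\eta(t)=\|u\|_E+\|f\|_F+|\xi|,\qquad
\delta(t)=\|u\|_{C^\sigma}+\|f\|_{C^\sigma}+|\xi|,\qquad
{\cal M}=\sup_{t\le T}e^{\lambda t/2}\eta(t).
\ee
For a solution, $\eta$ is comparable to $\|u\|_E$. Modulo $\cal H$, Eq.\ (\ref{HJ}) reads
$\partial_tu=Lu+(f-Ku+Q)$, and $\|f-Ku+Q\|_Y\le C\eta^2$. By (\ref{norm}), $u_0$ and $u_1$ are
$O(\eta^2)$. Duhamel's formula and (B) with $\lambda<\lambda'<\lambda_*$ give
\be\label{Yb}
e^{\lambda t}\|u(t)\|_Y\le C\big(\eta(0)+{\cal M}^2\big).
\ee
At the back this controls only the $L^2$ norm, so we have to improve it.

\medskip
{\em (C) The H\"older norm of a solution obeys the same bound:}
\be\label{C}
e^{\lambda t}\delta(t)\le C\big(\eta(0)+{\cal M}^2\big).
\ee

Let $C_1$ be the norm of $\cal R$ on $C^\sigma$, where H\"older quotients are taken with the
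chordal distance. The function
\[
\Xi(\theta)=\lambda+(1/\epsilon-\sigma)\theta_1+C_1|X|-M|X|^2
\]
is negative at $-{\bf e}$ because $\sigma<1/\epsilon-\lambda$. We can therefore choose $M$ such
that $\Xi\le-c<0$ for all $\theta_1\le1/2$. By (\ref{HJ}) and (\ref{Ksym}), $w=e^{M\theta_1}u$ is a
viscosity solution of
\be\label{w}
\partial_tw={\bf e}\cdot\nabla w+\big(\theta_1/\epsilon-M|X|^2\big)w+X\cdot{\cal R}w
+G(\theta,t,\nabla w).
\ee
Here the nonlocal terms are regarded as given continuous functions. The function $G$
collects the terms of order $-1$ and those containing $\xi\cdot\theta$, $f-Ku$ and $Q$. For
$|p|\le C\eta$, Eqs.\ (\ref{A}) and (\ref{xib}) give
\[
\|G(\cdot,t,p)\|_{C^\sigma}\le C\big(\|u\|_{C^{\sigma/2}}+\eta^2\big),\qquad
|\partial_pG|\le C\eta .
\]

Put $r=|\theta-\theta'|$ and
\[
H=\sup_{\theta,\theta',\,t\le T}e^{\lambda t}\,\frac{w(\theta,t)-w(\theta',t)}{r^\sigma},\qquad
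I=\eta(0)+\sup_{t\le T}e^{\lambda t}\big(\|u\|_{C^{\sigma/2}}+\|u\|_Y+\eta^2\big).
\]
We claim $H\le CI$. If $H>0$, it is attained at some $\theta\ne\theta'$, since $w$ is Lipschitz.
The claim is clear if this happens at $t=0$, or with $r\ge1/2$. It is also clear if both
points lie in $\theta_1\ge0$, where the $Y$-norm controls the $C^1$ norm.

In the remaining case $t>0$ and $\theta_1,\theta_1'\le1/2$. We use the test function
$\Phi=He^{-\lambda t}r^\sigma$. Its gradients $p=\nabla_\theta\Phi$ and $p'=-\nabla_{\theta'}\Phi$ are
bounded by the Lipschitz constant of $w(t)$, and they satisfy
\[
p-p'=-\sigma\Phi\,(\theta+\theta')/2,\qquad |p-p'|=r|p|\le Cr\eta .
\]
After the usual doubling of the time variable, the viscosity inequalities state that the
right side of (\ref{w}) at $(\theta,p)$ exceeds its value at $(\theta',p')$ by at least
$-\lambda\Phi$. Dividing by $e^{-\lambda t}r^\sigma$, we find
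\[
0\le\tfrac12\big[\Xi(\theta)+\Xi(\theta')\big]H+CI\le-cH+CI .
\]
This proves the claim. The $C^{\sigma/2}$ norm in $I$ is absorbed by means of
$\|u\|_{C^{\sigma/2}}\le\nu\|u\|_{C^\sigma}+C_\nu\|u\|_{L^2}$. Now (\ref{C}) follows from (\ref{Yb})
and $\delta\le C(\|u\|_{C^\sigma}+\eta^2)$.

The next step uses the nonlinearity. It holds for any Lipschitz viscosity solution of
(\ref{HJ}) with prescribed $f$ and $\xi$, which may be discontinuous at finitely many times.
We use the rear coordinate $z=(\theta_2,\dots,\theta_d)/(1-\theta_1)$, in which
$|\nabla u|=\frac12(1+|z|^2)|Du|$.

\medskip
{\em (D) The receding boundary limits its own slope. Let $h$ and $A$ be small, and suppose
$\|u\|_\Lip\le A$ and $\delta\le A^{2-\sigma}$ on $[t-h,t]$. Put $r_h=Ah^{1+\sigma/2}$ and
$\beta=\sigma/(2+\sigma)$. At every $z\in B$ where $u(\cdot,t)$ is differentiable,}
\begin{gather}
u(z+\zeta,t)\le u(z,t)+Du(z,t)\cdot\zeta+CA^{1-\beta}|\zeta|^{1+\beta}
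\quad\mbox{for }|\zeta|\le r_h,\label{semi}\\
|Du(z,t)|\le CAh^{\sigma/2}+
C\min\big\{\delta(t)\,r_h^{\sigma-1},\ \|u(t-h)\|_\Lip\big\}.\label{slope}
\end{gather}

Write (\ref{HJ}) as $\partial_tu+a(J-1)=b\cdot Du+g$, where
\[
a=-e^{-u}(\theta_1+f),\qquad b\cdot Du=e^{-u}({\bf e}+\xi)\cdot\nabla u,\qquad
g=e^{-u}(f-\xi\cdot\theta)
\]
are regarded as functions of $(z,t)$. For $\theta_1\le-\kappa/4$ we have $a\ge\kappa/8$. On that
set $a$ is bounded in $C^\sigma$, $b$ is bounded in $\Lip$, and $\|g\|_{C^\sigma}\le CA^{2-\sigma}$.

Fix a point $z_0$ with $\theta_1\le-\kappa/3$ and a time span $0<\tau\le h$. Let $z(s)$ solve
$\dot z=-b(z,s)$ with $z(t)=z_0$, and define
\[
U(\zeta,s)=u(z(s)+\zeta,s)-\int_{t-\tau}^sg(z(s'),s')\,ds',\qquad
\Theta(p)=\Big[1+\tfrac14(1+|z_0|^2)^2|p|^2\Big]^{1/2}-1 .
\]
For $|p|\le CA$, the characteristic speed $a|\Theta'(p)|$ is at most $C_2A$. On the cylinder
$|\zeta|\le(C_2+1)A\tau$, $t-\tau<s\le t$, we have in the viscosity sense
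\be\label{frozen}
\big|\partial_sU+a(z(s),s)\,\Theta(DU)\big|
\le C\big[A^2\tau^\sigma+A^2\tau+A^{2-\sigma}(A\tau)^\sigma\big]\le CA^2\tau^\sigma .
\ee
The three terms come from the variation of $a$ and the metric, of $b$, and of $g$.

Let $\hat U$ solve the same equation with zero right side, starting from a Lipschitz
extension of $U(\cdot,t-\tau)$. It is given by the Hopf-Lax formula in the time variable
$\int a\,ds$. Its Lipschitz constant is at most $C\|u(t-\tau)\|_\Lip$. Since $\Theta$ is uniformly
convex on bounded sets, $\hat U(\cdot,t)$ is semiconcave with constant $C/\tau$ \cite{visc}.
Comparison in the cone of dependence gives
\be\label{comp}
|U(\zeta,t)-\hat U(\zeta,t)|\le CA^2\tau^{1+\sigma}\qquad\mbox{for }|\zeta|\le A\tau .
\ee
Given $0<|\zeta|\le r_h$, choose $\tau$ such that $|\zeta|=A\tau^{1+\sigma/2}$. Then
\[
u(z_0+\zeta,t)+u(z_0-\zeta,t)-2u(z_0,t)\le C|\zeta|^2/\tau+CA^2\tau^{1+\sigma}
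\le CA^{1-\beta}|\zeta|^{1+\beta}.
\]
For $z_0=z+\zeta$, this says that the difference quotient at $z$ with step $2\zeta$ exceeds
the one with step $\zeta$ by at most $CA^{1-\beta}|\zeta|^\beta$. Summing over successively halved
steps gives (\ref{semi}).

Finally, take $\zeta$ in (\ref{semi}) of length $r_h$ and opposite to $Du$. This bounds $|Du|$
by $CAh^{\sigma/2}$ plus the modulus of the difference quotient with step $\zeta$. The latter is
at most $C\delta\,r_h^{\sigma-1}$. By (\ref{comp}) with $\tau=h$, it is also at most
$C\|u(t-h)\|_\Lip+CAh^{\sigma/2}$. This proves (\ref{slope}).

\medskip
{\em (E) Convection controls the high derivatives in $Z$. If $k$ is large enough, a solution
obeys}
\be\label{E}
\sup_{t\le T}e^{\lambda t/2}\sn u_1\le
C\eta(0)+C\sup_{t\le T}e^{\lambda t/2}\big(\|u\|_\Lip+\eta^2\big).
\ee

We first show that
\be\label{Kk}
\sn{Ku}_0\le C_0\sn u_1+C\|u\|_\Lip,\qquad\mbox{with $C_0$ independent of $k$.}
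\ee
Consider a pair $y,y'$ with $\varrho=\rho(y)\le\rho(y')$. If $|y-y'|\ge\varrho/(2k)$, it contributes
at most $C\sup\rho^k|D^kKu|$ to $\sn{Ku}_0$. By (\ref{interp}) this is at most
$\frac12\sn{Ku}_0+C\|u\|_\Lip$, and the first term can be absorbed since it is finite by
(\ref{A}).

For a closer pair, take a cutoff $0\le\zeta\le1$ that equals $1$ within distance $\varrho/k$ of
$y$ and vanishes beyond $2\varrho/k$. The $j$-th derivatives of the kernel of $K$ are
$O({\rm dist}^{1-d-j})$. Hence $|D^jK((1-\zeta)u)|\le C\varrho^{-j}\|u\|_\infty$ between $y$ and $y'$,
for $j\ge1$. For the other part, $D^\alpha K-KD^\alpha$ has order $k-1$ in the chart, so near
$\overline Z$
\[
\|D^\alpha K(\zeta u)\|_{C^\sigma}\le C_0'\|D^\alpha(\zeta u)\|_{C^\sigma}
+C\|\zeta u\|_{C^{k-1,\sigma}},
\]
where $C_0'$ does not depend on $k$. Multiply by $\varrho^{k+\sigma}$ and use the Leibniz rule. The
term with the H\"older quotient of $D^\alpha u$ is at most
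$C_0'(1-2/k)^{-k-\sigma}\sn u_0\le32\,C_0'\sn u_0$. All other terms are of lower order, and by
(\ref{interp}) their sum is at most $\sn u_0+C\|u\|_\infty$. As $\sn u_0\le R\sn u_1$, this
proves (\ref{Kk}).

Now let $f$ and $\xi$ be prescribed as in (D), with $\eta$ small. For $|\alpha|=k$, the function
$v=D^\alpha u$ solves, as a distribution in $Z$,
\[
\partial_tv+(y+V)\cdot Dv+kv=D^\alpha(f-\xi\cdot\theta)+Q_\alpha,\qquad V=-\partial Q/\partial(Du).
\]
The remainder $Q_\alpha$ is at least quadratic and contains at most $k$ derivatives of $u$ and
$f$. On a ball $\{\rho\ge\varrho\}$, Eq.\ (\ref{interp}) gives $|V|\le C\eta$ and $|DV|\le C\eta/\varrho$,
and it bounds the H\"older seminorm of $Q_\alpha$ by $C\eta^2\varrho^{-k-\sigma}$. We can therefore
integrate along the characteristics $\dot y=y+V$. They point outward for $|y|\ge1/2$, so they
stay in $Z$ backward in time.

Along two characteristics put
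\[
\varrho=\min\{\rho(y),\rho(y')\},\qquad
q=\varrho^{k-1+\sigma}\,\frac{|v(y)-v(y')|}{|y-y'|^\sigma}\le\eta .
\]
We have $\dot\varrho\le-(R-\varrho)+C\eta$ and $\frac d{dt}\ln|y-y'|\ge1-C\eta/\varrho$. With $R>1$ we
conclude that
\be\label{q}
\dot q\le-\frac{k-1}\varrho\,q
+\min\Big\{\frac{\sn f_0}\varrho,\ \frac{\sn f_\sigma}{\varrho^{1-\sigma}}\Big\}
+C|\xi|+\frac{C\eta^2}\varrho .
\ee
For a solution of the full problem, (\ref{A}), (\ref{xib}) and (\ref{Kk}) bound the source terms
in (\ref{q}) by $[C_0\sn u_1+C(\|u\|_\Lip+\eta^2)]/\varrho$. Choose $k\ge2C_0+1+\lambda R$. Then
$e^{\lambda t/2}q$ cannot increase while it exceeds
\[
\tfrac12\sup_{t\le T}e^{\lambda t/2}\sn u_1+C\sup_{t\le T}e^{\lambda t/2}\big(\|u\|_\Lip+\eta^2\big).
\]
Taking the supremum over all pairs gives (\ref{E}).

\medskip
{\em These estimates combine to give (\ref{main}).} Let $\|u(t)\|_E\le\eta_0$ on $[0,T]$, and let
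$h$ be small. For $t\ge h$ we apply (\ref{slope}) with
$A=\sup\eta+\sup\delta^{1/(2-\sigma)}$, both suprema taken over $[t-h,t]$. Then
$\delta\,r_h^{\sigma-1}\le C_h\delta^{1/(2-\sigma)}$. For $t<h$ we apply it on $[0,t]$ and use the
second term of the minimum. Outside $B$, interpolation gives
$|\nabla u|\le h^{\sigma/2}\sn u_1+C_h\delta$. Since $\sigma>0$ and $\delta\le C\eta_0$, we gain a small
factor:
\[
\delta^{1/(2-\sigma)}\le C\eta_0^{\sigma/4}\,\delta^{1/2}.
\]
Together with (\ref{C}), these bounds yield
\[
e^{\lambda t/2}\|u(t)\|_\Lip\le C\eta(0)+Ch^{\sigma/2}{\cal M}
+C_h\eta_0^{\sigma/4}\big(\eta(0)^{1/2}+{\cal M}\big).
\]
Inserting this into (\ref{E}) and using $e^{\lambda t/2}\eta^2\le C\eta_0{\cal M}$, we arrive at
\be
{\cal M}\le C_h\,\eta(0)^{1/2}+\big(Ch^{\sigma/2}+C_h\eta_0^{\sigma/4}\big){\cal M}.
\ee
We choose first $h$ and then $\eta_0$ so small that the last bracket is at most $1/2$. Then
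${\cal M}\le C\eta(0)^{1/2}$. This and (\ref{C}) are the two bounds in (\ref{main}).

\medskip
{\em It remains to construct the solutions.} We use a time step $\nu$ and smooth functions by
averaging over rotations within distance $\nu$ of the identity. This smoothing is bounded in
the norms $E$ and $F$, uniformly in $\nu$: one differentiates the function where $\rho\ge C\nu$,
and the averaging kernel elsewhere. Start from the smoothed initial shape. On each interval
$(j\nu,(j+1)\nu]$ solve (\ref{HJ}), with $\xi$ and the smoothed $f$ computed from $u(j\nu)$.

The Hamiltonian is then smooth, and we cut it off for large $|u|+|\nabla u|$. There is a unique
viscosity solution, and its Lipschitz norm grows at a bounded rate for fixed $\nu$. While that
norm is small, all characteristics cross the boundary of $Z_\gamma=\{\rho\ge\gamma\}$ outward, for
every small $\gamma>0$. By local comparison, the solution agrees in $Z_\gamma$ with the smooth
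solution given by characteristics. The latter persists as long as its second derivatives
are bounded there.

The derivation of (\ref{q}) applies within $Z_\gamma$, with $\sn u_1$ restricted to pairs in
$Z_\gamma$ and with constants independent of $\gamma$. Suppose that $\|u\|_E\le\eta_0$ on the completed
steps, and that the restricted norm has stayed below $\eta_0$ on the current step, up to a small
time $t$. We integrate (\ref{q}), using the second term of the minimum and
$\varrho^{\sigma-1}\le t^{\sigma-1}+t^\sigma/\varrho$. On $B$ we use (\ref{slope}) with $h=t$ and
$A=(C\eta_0)^{1/(2-\sigma)}$. With $|\partial_tu|\le C$ and interpolation outside $B$, the restricted
norm obeys
\be\label{loc}
\|u(t)\|_E\le C\big(\|u(0)\|_E+t^{\sigma/2}+\eta_0^2\big),
\ee
uniformly in $\gamma$ and $\nu$. For small $\eta_0$ there are $\eta_2,T_1>0$ such that the right side
is at most $\eta_0/2$ when $\|u(0)\|_E\le\eta_2$ and $t\le T_1$. The restricted norm cannot jump
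upward, so the bound persists through the step. Letting $\gamma\to0$ and proceeding step by
step, we get $\|u\|_E\le\eta_0$ on $[0,T_1]$.

The approximations $u^\nu$ are uniformly Lipschitz in $(\theta,t)$, so a subsequence converges
uniformly to some $u$ with $\|u(t)\|_E\le\eta_0$. If $t_\nu\to t>0$, then
$\nabla u^\nu(t_\nu)\to\nabla u(t)$ almost everywhere. In $Z$ this follows by compactness. In $B$,
every limit point of the gradients inherits (\ref{semi}), so it equals the gradient of $u(t)$
wherever that exists. By (A), the prescribed $f$ and $\xi$ converge to those of the shape $u(t)$,
locally uniformly for $t>0$. The same argument shows that the limits are continuous for
$t>0$. By the stability of viscosity solutions, $u$ solves (\ref{HJ}). Integrating (\ref{HJ})
against $e^{du}$ and $\theta e^{(d+1)u}$, and using (\ref{flux}), (\ref{xi}) and the divergence
theorem, shows that (\ref{norm}) is preserved.

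Finally choose $\eta_1\le\eta_2$ with $C\eta_1^{1/2}\le\eta_2$. By (\ref{main}), a solution as in (b)
with $\|u(0)\|_E\le\eta_1$ can be restarted at $T$ for a further time $T_1$. Since (\ref{semi})
holds across $t=T$, the functions $f$ and $\xi$ are continuous there, and the joined function
is a solution. It again obeys (\ref{main}), so the step can be repeated indefinitely. As $\xi$
is integrable, $x_c(t)-t{\bf e}$ converges. This completes the proof of the theorem.

\medskip
In summary, the mixed boundary condition stabilizes the translating ball against small
finite perturbations, for all $\epsilon>0$ and in all dimensions. For a smooth classical
solution with small data, $\|u(t)\|_E$ is continuous and cannot reach $\eta_0$. Such a solution
therefore obeys (\ref{main}) as long as it exists, and it continues as a weak solution if it
breaks down. Taking $\kappa$ close to $1$ confines any singularity of sufficiently small smooth
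data to an arbitrarily small cap around the rear point. Taking $\kappa$ close to $0$ admits
initial corners on nearly the whole rear hemisphere. In either case the jump of the normal
at a corner decays exponentially, and no other uniformly translating shape of the same
volume lies close to the ball in the norm $E$.

We have not shown that the weak continuation is unique; the bounds (\ref{main}) hold for every
continuation that stays in the fixed neighborhood $\|u\|_E\le\eta_0$. Nor have we determined
which smooth data actually form corners, or estimated $k$ and $\eta_1$. The transient growth
found in \cite{Kao} suggests that $\eta_1$ is exponentially small in $1/\epsilon$. Fingers, which
have no receding side, will need a different argument in place of (D).

\begin{thebibliography}{99}
\bibitem{ST} P.G. Saffman and G.I. Taylor, Proc. R. Soc. London A {\bf 245}, 312 (1958).
\bibitem{Zel} Ya.B. Zeldovich, A.G. Istratov, N.I. Kidin, and V.B. Librovich,
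Combust. Sci. Technol. {\bf 24}, 1 (1980).
\bibitem{YT} J. Ye and S. Tanveer, SIAM J. Math. Anal. {\bf 43}, 457 (2011).
\bibitem{Musk} F. Gancedo, E. Garc\'{\i}a-Ju\'arez, S.V. Haziot, N. Patel, and R.M. Strain,
{\em Nonlinear stability of 3D Muskat bubbles}, arXiv:2609.30197.
\bibitem{MES} B. Meulenbroek, U. Ebert, and L. Sch\"afer,
Phys. Rev. Lett. {\bf 95}, 195004 (2005).
\bibitem{EMS} U. Ebert, B. Meulenbroek, and L. Sch\"afer,
SIAM J. Appl. Math. {\bf 68}, 292 (2007).
\bibitem{TSBE} S. Tanveer, L. Sch\"afer, F. Brau, and U. Ebert,
Physica D {\bf 238}, 888 (2009); arXiv:0809.0319.
\bibitem{Kao} C.-Y. Kao, F. Brau, U. Ebert, L. Sch\"afer, and S. Tanveer,
Physica D {\bf 239}, 1542 (2010); arXiv:0908.2521.
\bibitem{DM} M.C. Dallaston and S.W. McCue,
Eur. J. Appl. Math. {\bf 25}, 707 (2014); arXiv:1406.2443.
\bibitem{GP} M. G\"unther and G. Prokert, IMA J. Appl. Math. {\bf 74}, 107 (2009).
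\bibitem{CLM} P. Cardaliaguet, O. Ley, and A. Monteillet,
{\em Viscosity solutions for a polymer crystal growth model}, arXiv:1003.1059;
P. Cannarsa and P. Cardaliaguet, {\em Regularity results for eikonal-type equations with
nonsmooth coefficients}, arXiv:1103.4454.
\bibitem{BN} A. Bressan and K.T. Nguyen, SIAM J. Math. Anal. {\bf 46}, 2884 (2014).
\bibitem{FS} F. Faure and J. Sj\"ostrand, Commun. Math. Phys. {\bf 308}, 325 (2011).
\bibitem{GT} D. Gilbarg and N.S. Trudinger, {\em Elliptic Partial Differential Equations of
Second Order} (Springer, 1983), from which the weighted interior norms are taken;
G.M. Lieberman, {\em Oblique Derivative Problems for Elliptic Equations}
(World Scientific, 2013).
\bibitem{Tay} M.E. Taylor, {\em Pseudodifferential Operators} (Princeton Univ. Press, 1981).
\bibitem{visc} G. Barles, {\em Solutions de viscosit\'e des \'equations de Hamilton-Jacobi}
(Springer, 1994); L.C. Evans, {\em Partial Differential Equations} (AMS, 2010),
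Sec.~3.3 and Chap.~10.
\bibitem{Hen} H. Hennion, Proc. Amer. Math. Soc. {\bf 118}, 627 (1993).
\bibitem{EN} K.-J. Engel and R. Nagel, {\em One-Parameter Semigroups for Linear Evolution
Equations} (Springer, 2000), Cor.~IV.2.11.
\end{thebibliography}

\end{document}
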